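# Leaf powers are hard to recognize even approximately

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau(G)$ be the least number of distance thresholds needed to represent an $n$-vertex graph $G$ on the leaves of a weighted tree. Dupré la Tour, Lafond and Ndiaye proved that deciding $\tau(G)\le q$ is NP-complete for every fixed $q$. We prove that it is NP-hard even to distinguish $\tau(G)=1$, that is, leaf powers, from $\tau(G)>n^{1/18}$. It is also NP-hard to distinguish leaf powers from graphs whose mim-width exceeds any given constant. Hence recognizing mim-width 1 is NP-complete, and mim-width has no XP approximation algorithm unless P = NP. Finally, $\tau$ cannot be approximated within $n^{1-\varepsilon}$ unless NP = ZPP.

## 1. Introduction

A *$q$-representation* of a graph $G$ consists of a tree $T$ with positive edge lengths and leaf set $V(G)$, and thresholds $\theta_1<\dots<\theta_q$. Distinct vertices $u,v$ must be adjacent exactly when $d_T(u,v)\le\theta_i$ for an odd number of indices $i$. The graphs with a $q$-representation form the class $GLP(q)$ of [1].

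Let $\tau(G)$ be the least $q\ge1$ with $G\in GLP(q)$. Leaf powers, pairwise compatibility graphs (PCGs) and $k$-interval PCGs are the graphs with $\tau=1$, $\tau\le2$ and $\tau\le2k$, respectively.

A tree is *ternary* if all its internal nodes have degree 3. Each edge of a ternary tree with leaf set $V(G)$ splits $V(G)$ into two sides. The *mim-width* of $G$ is at most $w$ if, for some such tree, none of the bipartite graphs formed by the edges of $G$ across a split has an induced matching of size $w+1$. Leaf powers have mim-width at most 1 [6].

### Previous results

The main theorem of [1] says that recognizing $GLP(q)$ is NP-complete for each fixed $q$. It separates $\tau\le q$ from $\tau\ge q+1$, so it excludes approximation ratios below 2. I know of no stronger hardness result for $\tau$.

Bergougnoux, Bonnet and Duron [3] proved that it is NP-hard to distinguish mim-width at most 1211 from mim-width at least 1216. Dupré la Tour, Lafond and Ndiaye [2] proved that recognizing mim-width at most 2 is NP-complete. Mim-width 1 is left open in [1, 2, 3]. The existence of an XP $f(\mathrm{OPT})$-approximation is left open in [3]. Hardness of constant-factor approximation is known for instances whose width grows with the input [4]; see also Bonnet's recent result for treewidth and related parameters [5].

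### New results

Throughout, $n=|V(G)|$.

**Theorem 1.** It is NP-hard to distinguish leaf powers from graphs with $\tau(G)>n^{1/18}$.

Thus recognition is NP-hard for *every* class that contains the leaf powers and whose large members satisfy $\tau\le n^{1/18}$. In particular, a single reduction gives the hardness of all the classes $GLP(q)$, and $q$ may grow polynomially. The exponent has not been optimized.

**Theorem 2.** For every fixed $w\ge1$, it is NP-hard to distinguish leaf powers from graphs of mim-width greater than $w$. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm does so even for $w=c\log n/(\log\log n)^2$, where $c>0$ is an absolute constant.

Consequently, recognizing mim-width 1 is NP-complete. Also, unless P = NP, there is no function $f$ for which an XP algorithm distinguishes mim-width at most $k$ from mim-width greater than $f(k)$. This answers both open questions above.

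**Theorem 3.** Fix a small $\varepsilon>0$.

1. It is NP-hard to distinguish $\tau(G)\le n^{\varepsilon}$ from $\tau(G)>n^{1/2-\varepsilon}$.
2. Unless NP = ZPP, no polynomial-time algorithm distinguishes $\tau(G)\le n^{\varepsilon}$ from $\tau(G)>n^{1-\varepsilon}$.

The least number of intervals in a multi-interval PCG representation is $\lceil\tau/2\rceil$, so it is equally hard to approximate.

### Method and credit

We encode a 3-CNF formula by requiring certain paths in an unknown tree to be disjoint. These are quartet constraints [7], which were applied to width parameters in [2]. The obstacle to width 1 identified in [2] is interference between gadgets. Lemma 8 removes it: any number of gadgets realizable in a common tree can be stacked into one leaf power, without knowing that tree.

The recursion in Section 3 is in the spirit of gap amplification for min–max network problems [8]. The signatures in Section 6 extend an idea of Puleo [9] from stars to trees. Section 7 uses a small-bias set in the style of [10], and counts representations by hyperplane arrangements, as in [11].

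## 2. Preliminaries

The thresholds cut the real line into *zones* $(-\infty,\theta_1],(\theta_1,\theta_2],\dots,(\theta_q,\infty)$. A number, or its zone, is *accepted* if it is at most $\theta_i$ for an odd number of $i$. At most $q$ zones are accepted.

Adding a threshold below all distances changes nothing. So if $\tau(G)\le q$, then $G$ has a $q$-representation. In lower-bound proofs we make its tree ternary, by suppressing nodes of degree 2 and splitting other nodes with edges of length zero.

**Lemma 4.** If $U$ is a set of at least two leaves of a ternary tree, some edge has at least $|U|/3$ members of $U$ on each side.

*Proof.* Otherwise, orient each edge toward its side with more than $2|U|/3$ members. Some node has no outgoing edge. It is not a leaf, since $|U|\ge2$. So it has three branches, each with fewer than $|U|/3$ members, which is impossible. ∎

The *trace* of a vertex on a set $A$ is its set of neighbours in $A$.

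**Lemma 5.** Fix $q$ thresholds and reals $y_1,\dots,y_a$. As $x$ ranges over $\mathbb R$, the set $\{i: x+y_i\text{ is accepted}\}$ takes at most $qa+1$ values. Consequently, if a vertex set $A$ lies on one side of an edge of a $q$-representation, the vertices on the other side have at most $q|A|+1$ distinct traces on $A$.

*Proof.* The set is constant on each of the half-open intervals determined by the numbers $\theta_j-y_i$. For the consequence, measure all distances from an endpoint of the separating edge. ∎

From now on, $\varphi$ is a 3-CNF formula with $m$ clauses. Each clause has exactly three literals, no two complementary. By repeating clauses, we may assume that $m$ exceeds any given constant.

## 3. Wires and conflicts

We first build an auxiliary graph. Its vertices are called *sites* and its edges *wires*. Some pairs of wires are declared to *conflict*.

Define a network $N_k(s,t)$ with end sites $s,t$ recursively. The network $N_0(s,t)$ is a single *literal wire* $st$. For $k\ge1$, do the following for each clause $C$.

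- Create sites $x_{C,0},\dots,x_{C,3}$ and *link wires* $sx_{C,0}$ and $x_{C,3}t$.
- For $j=1,2,3$, add a fresh copy of $N_{k-1}(x_{C,j-1},x_{C,j})$. Call it *part $(C,j)$* and label it with the $j$-th literal of $C$.

Wires inside a part keep their kind and their conflicts. In addition, two literal wires conflict if they lie in parts with complementary labels. The network $N_k$ has at most $(5m)^k$ wires, and $N_1$ has $4m+2$ sites.

The *wire system* $\mathcal W_{k,r}$ has $r$ sites $1,\dots,r$ called *terminals*, and a fresh network $N_k(i,j)$ for each pair $i<j$. Two of these networks are *disjoint* if their terminal pairs are disjoint; they then share no site. We declare any two link wires in disjoint networks to conflict. Note that conflicting wires never share a site.

If each site $x$ is placed at a node $\bar x$ of a tree, the *path* of a wire $xy$ is the tree path from $\bar x$ to $\bar y$. Several sites may be placed at one node.

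**Lemma 6.** If $\varphi$ is satisfiable, the sites of $\mathcal W_{k,r}$ can be placed in a tree $H$ with unit edge lengths so that the terminals are at pairwise distance 2 and conflicting wires have node-disjoint paths.

*Proof.* Fix a satisfying assignment, and let $j(C)$ be the position of a true literal of $C$. We prove the following by induction on $k$.

> Given a tree and nodes $\bar s,\bar t$, possibly equal, one can attach new subtrees at $\bar s$ and $\bar t$ and place the inner sites of $N_k(s,t)$ in them so that conflicting literal wires have disjoint paths, and the paths of link wires use only new edges.

The case $k=0$ is trivial. For $k\ge1$ and each clause $C$, attach a new leaf $s_C$ to $\bar s$ and another new leaf $t_C$ to $\bar t$. Place $x_{C,i}$ at $s_C$ if $i<j(C)$, and at $t_C$ otherwise. Then apply induction to every part. The condition on link wires holds, and conflicts within a part are respected.

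Consider parts $(C,j)$ and $(C',j')$ with complementary labels. Then $C\ne C'$. One label is false, say that of $(C,j)$, so $j\ne j(C)$. Both ends of this part are therefore at the same node $z\in\{s_C,t_C\}$. The whole part lies in the subtree hanging at $z$, and all sites of $(C',j')$ lie outside that subtree. So their wires have disjoint paths. This completes the induction.

Now place the terminals at the leaves of a star and apply the statement to each network. The path of a link wire of $N_k(i,j)$ stays in the subtree hanging at $\bar i$ or in the one hanging at $\bar j$. Hence link wires of disjoint networks have disjoint paths. ∎

Given a 2-colouring of sites, a wire is *cut* if its ends have different colours.

**Lemma 7.** Suppose $\varphi$ is unsatisfiable. Take $2^k$ pairwise disjoint networks of $\mathcal W_{k,r}$, and 2-colour their sites so that the two terminals of each network have different colours. Then these networks contain $2^k$ pairwise conflicting cut wires.

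*Proof.* If every network has a cut link wire, take one from each.

Otherwise, some network has differently coloured ends and no cut link wire. We show by induction that any such $N_k$ contains $2^k$ pairwise conflicting cut literal wires. This is clear for $k=0$.

For $k\ge1$, the sites $x_{C,0}$ and $x_{C,3}$ have different colours for every $C$. So for every clause we can choose a part whose ends have different colours. Two chosen parts have complementary labels, since otherwise the labels would give a satisfying assignment. By induction, each of these two parts contains $2^{k-1}$ pairwise conflicting cut literal wires. Their union is the required set. ∎

## 4. Stacking gadgets into a leaf power

A *layer* is a bipartite graph whose two classes are called *probes* and *pins*. Each pin is assigned a site.

Given a sequence of layers, append a last layer that has no probes and has one pin for each site. This pin is the *anchor* of its site. The *stack* of the sequence is the following graph on the disjoint union of all these layers.

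- All probes are pairwise adjacent.
- Two pins are adjacent exactly when they have the same site.
- A probe is adjacent to every pin of an earlier layer and to no pin of a later layer.
- A probe and a pin of the same layer are adjacent exactly when they are adjacent in that layer.

Suppose the sites are placed in a tree $H$ with distance $\delta$. We regard the edges of $H$ as line segments. For a pin $v$ with site $x$, put $\bar v=\bar x$. A layer is *realizable in $H$* if one can choose a point $\bar p$ of $H$ for each probe $p$, and a real weight $\rho(u)$ for each vertex $u$, so that

$$p\text{ is adjacent to }v\iff \rho(p)+\rho(v)-\delta(\bar p,\bar v)\ge0$$

for all probes $p$ and pins $v$ of the layer. We call $\rho(p)+\rho(v)-\delta(\bar p,\bar v)$ the *slack*.

**Lemma 8.** If all layers are realizable in $H$ with the same placement of sites, their stack is a leaf power.

*Proof.* Give the anchors weight 0, and choose $M>\operatorname{diam}H+2\max|\rho|$. For a vertex $u$ of layer $i\ge1$, put $\rho^*(u)=\rho(u)+iM$ if $u$ is a probe, and $\rho^*(u)=\rho(u)-iM$ if $u$ is a pin.

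Unless $u,v$ are pins with the same site, we have

$$uv\text{ is an edge}\iff\delta(\bar u,\bar v)\le\rho^*(u)+\rho^*(v).\tag{1}$$

Indeed, the sum exceeds $\operatorname{diam}H$ for two probes, and for a probe and a pin of an earlier layer. It is negative for two pins, and for a probe and a pin of a later layer. For a probe and a pin of the same layer, it equals $\rho(u)+\rho(v)$.

Choose $B>\max|\rho^*|$. Attach each probe $p$ to $\bar p$ by an edge of length $2B-\rho^*(p)$. For each site $x$, attach a new node to $\bar x$ by an edge of length $B$. Attach each pin $v$ of site $x$ to that new node by an edge of length $B-\rho^*(v)$. Keep only the subtree spanned by the probes and pins.

Two pins with the same site are at distance less than $4B$. Any other pair is at distance $4B+\delta(\bar u,\bar v)-\rho^*(u)-\rho^*(v)$. By (1), the single threshold $4B$ represents the stack. ∎

## 5. Proof of Theorem 2

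Choose $W=2^k$ with $2w<W\le4w$, put $r=3(W+w)$, and use $\mathcal W_{k,r}$.

Make one layer for every set $Q$ of $W$ pairwise conflicting wires. For each wire $e=xy$ in $Q$, this layer has a pin with site $x$, a pin with site $y$, and a probe $p_e$ adjacent to just these two pins. Let $G$ be the stack of these layers, in any order. It can be built in time $m^{O(w\log 2w)}$.

**If $\varphi$ is satisfiable, $G$ is a leaf power.** Take $H$ from Lemma 6, root it, and write $\operatorname{dep}$ for depth. Fix $\eta>0$ with $\eta\cdot\max\operatorname{dep}<1$. Let $o_e$ be the highest node on the path of a wire $e$.

In the layer of $Q$, set

$$\bar p_e=o_e,\qquad\rho(p_e)=-(1-\eta)\operatorname{dep}(o_e).$$

For a pin $v$ belonging to a wire $f\in Q$, set $\rho(v)=\operatorname{dep}(\bar v)-\eta\operatorname{dep}(o_f)$. If $z$ is the lowest common ancestor of $o_e$ and $\bar v$, the slack of $p_e$ and $v$ is

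$$2\big(\operatorname{dep}(z)-\operatorname{dep}(o_e)\big)+\eta\big(\operatorname{dep}(o_e)-\operatorname{dep}(o_f)\big).$$

There are three cases.

- If $e=f$, then $z=o_e$ and the slack is zero.
- If $z\ne o_e$, the first term is at most $-2$, so the slack is negative.
- If $e\ne f$ and $z=o_e$, then both $o_e$ and $o_f$ are ancestors of $\bar v$. The path of $f$ avoids $o_e$, so $o_f$ is strictly deeper than $o_e$. The slack is negative.

Thus every layer is realizable, and Lemma 8 applies.

**If $\varphi$ is unsatisfiable, $G$ has mim-width greater than $w$.** Suppose a ternary tree witnesses mim-width at most $w$. By Lemma 4, some edge has at least $W+w$ anchors of terminals on each side. Colour each site by the side containing its anchor.

Call a site *bad* if one of its pins is on the side opposite its anchor. Choosing one such anchor–pin edge for each bad site gives an induced matching across the split. So at most $w$ sites are bad.

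Choose $W+w$ pairwise disjoint networks, each with differently coloured terminals. At least $W$ of them have no bad site. By Lemma 7, these contain a set $Q$ of $W$ pairwise conflicting cut wires.

In the layer of $Q$, the two pins of each wire are on opposite sides. So every probe of this layer has one of its own two pins on the side opposite to it. At least $W/2>w$ of the probes lie on a common side. Together with their opposite pins, they form an induced matching in the bipartite graph across the split. This is a contradiction.

For fixed $w$ the reduction takes polynomial time, which proves the first assertion.

For the second, take $w=\lfloor\sqrt m\rfloor$. The running time and $n$ are at most $2^{O(\sqrt m\log^2m)}$, so $w\ge c\log n/(\log\log n)^2$ for an absolute constant $c>0$. A polynomial-time distinguishing algorithm would solve 3-SAT in time $2^{o(m)}$. This contradicts ETH [12]. ∎

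## 6. Proof of Theorem 1

### The construction

Set

$$q=m^4,\quad L=20q^3,\quad r=10L,\quad K=5q,\quad D=40qm,\quad\kappa=2q^2,$$

and use $\mathcal W_{1,r}$. A *block* is a sequence consisting of the following layers.

- One *row layer*. It has *row pins* $u_1,\dots,u_r$, where the site of $u_i$ is terminal $i$. For each $i<j$, it has a probe $p_{i,j}$ adjacent to $u_1,\dots,u_i$ and to $u_j$.
- One *grid layer* for each pair of conflicting wires $aa',bb'$. It has a pin $(x,i)$ with site $x$ for each $x\in\{a,a',b,b'\}$ and $i\in[K]$. It has a probe $(s,t)$ for all $s,t\in[K]$. This probe is adjacent to $(a,i)$ and $(a',i)$ for $i\le s$, and to $(b,i)$ and $(b',i)$ for $i\le t$.

Let $G$ be the stack of $6D(\kappa+2)$ consecutive copies of the block.

There are $O(mq^6)$ wires, so a block has $O(m^2q^{14})$ vertices. There are $O(mq^3)$ blocks. Hence $n=O(m^3q^{17})=O(m^{71})$, and $n<q^{18}$ for large $m$. It suffices to prove that $G$ is a leaf power if $\varphi$ is satisfiable, and that $\tau(G)>q$ otherwise.

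### Satisfiable formulas

Take $H$ from Lemma 6.

In a row layer, put $\rho(u_l)=-l/r$. Place $p_{i,j}$ at the node of terminal $j$, with weight $2+i/r$. Its slack with $u_l$ is $(i-l)/r$ for $l\ne j$, and is positive for $l=j$.

In a grid layer, some edge of $H$ separates the paths of $aa'$ and $bb'$. Let $o$ be its midpoint, and put $\rho(x,i)=\delta(o,\bar x)-i/K$. Place the probe $(s,t)$ on that edge, at signed distance $(t-s)/(2K)$ from $o$ toward $\bar b$. Give it weight $(s+t)/(2K)$. Its slack with $(x,i)$ is $(s-i)/K$ for $x\in\{a,a'\}$, and $(t-i)/K$ for $x\in\{b,b'\}$.

All layers are therefore realizable, and $G$ is a leaf power by Lemma 8.

### Unsatisfiable formulas

Suppose that $\varphi$ is unsatisfiable and that $G$ has a $q$-representation on a ternary tree $T$ with distance $d$. We look for an edge of $T$ and a block in which most pins lie on the same side as their anchors. A grid layer will then contradict Lemma 5.

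Call an edge of $T$ *heavy* for a block if each side contains at least $L$ row pins of that block.

**Claim 1.** Some edge is heavy for at least $2D$ blocks.

*Proof.* Every block $h$ has a heavy edge, by Lemma 4. An edge between two heavy edges is heavy. So the heavy edges of $h$ form a subtree $T_h$, which we call its *core*. We use the following fact.

> $(\ast)$ A subtree node-disjoint from $T_h$ contains fewer than $L$ row pins of $h$.

Indeed, such a subtree lies in one component of $T-V(T_h)$. The edge joining that component to $T_h$ is not heavy, while its side containing $T_h$ has at least $L$ row pins of $h$.

*Finding disjoint cores.* Suppose the claim fails. Then every node lies in fewer than $6D$ cores. Root $T$. Repeatedly select a remaining core whose highest node is deepest, and discard all remaining cores that meet it. Each discarded core contains that highest node, so each round removes fewer than $6D$ cores. We can therefore select $\kappa+2$ pairwise node-disjoint cores.

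Among these, choose two whose connecting path $\Pi$ has the most edges. Let $\alpha,\beta$ be the ends of $\Pi$, and order $\Pi$ from $\alpha$ to $\beta$. Let $a_1,\dots,a_r$ be the row pins of the selected block whose core contains $\alpha$, indexed by their terminals. Define $b_1,\dots,b_r$ in the same way for $\beta$. Call the other $\kappa$ selected blocks *middle* blocks.

For a node $v$, let $\pi(v)$ be the node at which the path from $v$ first meets $\Pi$. For a middle block $h$, put $J_h=\pi(T_h)$. This is the subpath $T_h\cap\Pi$ if that intersection is nonempty, and is a single node otherwise. It contains neither $\alpha$ nor $\beta$. Otherwise $T_h$ would hang off that end, and its path to the core at the other end would be longer than $\Pi$.

*Good pins.* A row pin $v$ of a middle block $h$, with site $i$, is *good* if

$$\pi(a_i)=\alpha,\qquad\pi(b_i)=\beta,\qquad\pi(v)\in J_h.$$

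By $(\ast)$, each of the first two conditions excludes fewer than $L$ terminals. Again by $(\ast)$, fewer than $L$ row pins of $h$ project before $J_h$, and fewer than $L$ project after it. So every middle block has at least $6L$ good pins.

The *signature* of such a pin $v$ is the triple of zones containing $d(a_i,b_i)$, $d(a_i,v)$ and $d(b_i,v)$. These three pins share a site, so all three zones are accepted. There are at most $q^3$ signatures.

*Comparing pins with equal signatures.* Put $x_i=d(a_i,\alpha)$ and $y_i=d(b_i,\beta)$. Let $v,v'$ be good pins with the same signature and with sites $i\ne j$. We show that

$$x_i\ne x_j,\quad\text{and if }x_i>x_j\text{ then }\pi(v)\text{ strictly precedes }\pi(v').\tag{2}$$

Observe that if $X+Y$ and $X'+Y'$ lie in one zone and $X+Y'$ does not, then $(X-X')(Y-Y')<0$. Otherwise $X+Y'$ would lie between the other two sums.

The pairs $a_ib_j$, $a_iv'$ and $b_iv'$ are non-edges. For $l,l'\in\{i,j\}$ and $z\in\{v,v'\}$ we have

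$$d(a_l,b_{l'})=x_l+d(\alpha,\beta)+y_{l'},\quad d(a_l,z)=x_l+d(\alpha,z),\quad d(b_l,z)=y_l+d(\beta,z).$$

Applying the observation to the three zones of the signature shows that the products

$$(x_i-x_j)(y_i-y_j),\quad(x_i-x_j)\big(d(\alpha,v)-d(\alpha,v')\big),\quad(y_i-y_j)\big(d(\beta,v)-d(\beta,v')\big)$$

are all negative. Hence $x_i\ne x_j$. If $x_i>x_j$, then $d(\alpha,v)<d(\alpha,v')$ and $d(\beta,v)>d(\beta,v')$. Since

$$d(\alpha,z)-d(\beta,z)=2d(\alpha,\pi(z))-d(\alpha,\beta),$$

statement (2) follows.

*Counting.* If some $J_h$ were a single node, (2) would force the good pins of $h$ to have distinct signatures. This is impossible because $6L>q^3$. So $J_h=T_h\cap\Pi$ for every middle block. These subpaths are disjoint, and we order the middle blocks along $\Pi$.

For an accepted zone $Z$, let $r_Z$ be the number of terminals $i$ with $d(a_i,b_i)\in Z$. Fix a signature with first zone $Z$. List its good pins by decreasing $x_i$, and list pins with the same site in block order. By (2), the block never moves backward along this list. Each step moves to a new terminal or to a later block. So the list has at most $r_Z+\kappa$ entries.

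Summing over all signatures gives $6L\kappa\le q^2r+q^3\kappa$. This says $12Lq^2\le10Lq^2+2q^5$, which contradicts $L=20q^3$. ∎

Fix an edge of $T$ that is heavy for blocks $h_1<\dots<h_{2D}$, listed in stack order. From now on, "side" refers to this edge. Colour each site by the side containing its anchor.

**Claim 2.** Each block $h_l$ has a probe on each side.

*Proof.* A given side contains row pins $u_{i_1},\dots,u_{i_L}$ of the block, with $i_1<\dots<i_L$. For $s<t$, the probe $p_{i_s,i_t}$ has trace $\{u_{i_1},\dots,u_{i_s},u_{i_t}\}$ on them. These $\binom L2>qL+1$ traces are distinct. By Lemma 5, the probes cannot all be on the other side. ∎

Call $h_2,h_4,\dots,h_{2D}$ the *test blocks*. A site is *bad in* a block if that block has a pin of this site on the side opposite the site's anchor.

**Claim 3.** For every set $X$ of at most $10Lm$ sites, there is a test block in which at most $2L/5$ sites of $X$ are bad.

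*Proof.* Fix a side, and let $X'$ be the set of sites of $X$ whose anchors lie on it. Let $A$ consist of these anchors and of one probe on this side from each of $h_1,h_3,\dots,h_{2D-1}$. These probes exist by Claim 2.

For each $x\in X'$ and each test block in which $x$ is bad, choose a pin witnessing this. All chosen pins lie on the other side. Their traces on $A$ are distinct: the anchors identify the site, and the probes identify the test block. By Lemma 5, there are at most $q(|X'|+D)+1$ chosen pins.

Add the bounds for the two sides and average over the $D$ test blocks. In some test block, the number of bad sites of $X$ is at most

$$\frac{q(|X|+2D)+2}{D}\le\frac L4+3q\le\frac{2L}5.\qquad∎$$

Apply Claim 3 to the set of terminals. The resulting test block has at least $L$ row pins on each side. Therefore each colour is taken by at least $3L/5$ terminals.

Choose $3L/5$ pairwise disjoint networks, each with differently coloured terminals. Together they have $(3L/5)(4m+2)\le10Lm$ sites. Apply Claim 3 to these sites. In the resulting test block, at least $L/5\ge2$ of the networks have no bad site. By Lemma 7, two such networks contain conflicting cut wires $aa'$ and $bb'$.

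Consider the grid layer of these wires in that test block. Each side contains all $K$ pins of one of $a,a'$ and all $K$ pins of one of $b,b'$. The $K^2$ probes have distinct traces on these $2K$ pins. By Lemma 5, the opposite side contains at most $2qK+1$ of the probes.

Applying this to both sides gives $K^2\le4qK+2$, which is false for $K=5q$. Hence $\tau(G)>q>n^{1/18}$. This proves Theorem 1. ∎

## 7. Proof of Theorem 3

Fix an integer $\nu$, large in terms of $\varepsilon$. Implicit constants may depend on $\nu$. Assume $m\ge300\nu$, and choose a prime $p$ with $m\le p\le2m$. In this section put

$$A=\mathbb F_p^{\nu},\quad K=p^\nu,\quad\gamma=\tfrac1{300},\quad\Sigma=\{(y,yx,\dots,yx^{\nu-1}):x,y\in\mathbb F_p\}.$$

**Lemma 9.** If $X,Y\subseteq A$ each have size at least $K/12$, then some $\sigma\in\Sigma$ satisfies $|\{s\in X:s+\sigma\in Y\}|\ge\gamma K$.

*Proof.* Generate $\sigma$ from uniformly random $x,y$. For $\xi\ne0$, the expectation of $e^{2\pi i\,\xi\cdot\sigma/p}$ is the probability that $x$ is a root of $\sum_j\xi_jx^{j-1}$. This is at most $\nu/p$. Fourier expansion, Cauchy–Schwarz and Parseval now give

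$$\mathbb E_\sigma\,\mathbb E_{s\in A}\,1_X(s)1_Y(s+\sigma)\ge\frac{|X||Y|}{K^2}-\frac\nu p\ge\frac1{144}-\frac1{300}\ge\gamma.\qquad∎$$

### The construction

Use $\mathcal W_{1,12}$ and a set $\Gamma\subseteq A^2$ to be chosen later. The graph $G$ has a *bundle* of vertices $\{x\}\times A$ for each site $x$.

For each pair of conflicting wires $aa',bb'$ and each $\sigma,\sigma'\in\Sigma$, it also has a *test family*, with one vertex for every $(s,t)\in\Gamma$. That vertex is adjacent to

$$(a,s),\quad(a',s+\sigma),\quad(b,t),\quad(b',t+\sigma').$$

There are no other edges. There are $O(p)$ bundles and $O(p^6)$ test families.

### Satisfiable formulas

We show that $\tau(G)=O(p^6)$ for every choice of $\Gamma$. Take $H$ from Lemma 6, and let $M=\operatorname{diam}H+4$.

Write the coordinates of $s\in A$ as integers in $[0,p-1]$, and put $\iota(s)=\sum_{i=1}^\nu s_i(2p)^{-i}\in[0,1)$. The number $\iota(s')-\iota(s)$ determines the integer vector $s'-s$, because the entries of this vector lie strictly between $-p$ and $p$.

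Number all bundles and test families $1,2,\dots$, and call this number the *type* of their vertices. Attach the vertices to $H$ as follows.

- Attach a bundle vertex $(x,s)$ of type $j$ to $\bar x$, by an edge of length $3^jM+\iota(s)$.
- For a test family of type $j$, take an edge of $H$ separating the paths of $aa'$ and $bb'$. Attach its vertex $(s,t)$ at signed distance $(\iota(t)-\iota(s))/2$ from the midpoint toward $\bar b$. Use an edge of length $3^jM-(\iota(s)+\iota(t))/2$.

Keep only the subtree spanned by $V(G)$. The distance between vertices of types $j,j'$ is $(3^j+3^{j'})M$ plus a number in $(-2,\operatorname{diam}H+2)$. So the distance determines the unordered pair of types.

For $x\in\{a,a'\}$, the distance from the test vertex $(s,t)$ to $(x,z)$ is $\iota(z)-\iota(s)$ plus a constant depending only on the two types. For $x\in\{b,b'\}$, the same holds with $t$ in place of $s$. Hence the distance between two vertices determines whether they are adjacent.

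An element of $A$ is represented by at most $2^\nu$ integer vectors with entries in $(-p,p)$. So the edges at one test family have at most $4\cdot2^\nu$ distinct distances. Placing two thresholds closely around each distance that occurs on an edge gives $\tau(G)=O(p^6)$.

### Unsatisfiable formulas

Let $q=\lfloor\gamma^2K/10\rfloor$. Suppose $\varphi$ is unsatisfiable and $G$ has a $q$-representation. By Lemma 4, some tree edge has at least $4K$ vertices of the twelve terminal bundles on each side.

Call a side *admissible* for a site if it contains at least $K/12$ vertices of that site's bundle. Every site has an admissible side. Each side is admissible for at least four terminals, since $3K+9K/12<4K$.

We can therefore choose two disjoint networks and colour all their sites by admissible sides, so that each network has differently coloured terminals. Lemma 7 gives conflicting cut wires $aa'$ and $bb'$.

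By Lemma 9, there are $\sigma,\sigma'\in\Sigma$ and sets $S_1,S_2\subseteq A$ of size at least $\gamma K$ with the following property. For all $s\in S_1$ and $t\in S_2$, each of the vertices

$$(a,s),\quad(a',s+\sigma),\quad(b,t),\quad(b',t+\sigma')$$

lies on the side given by the colour of its site. Thus each side contains one of these vertices for each $s\in S_1$ and one for each $t\in S_2$; call them the *markers* of $s$ and $t$. In the corresponding test family, a vertex $(s,t)\in S_1\times S_2$ is adjacent to the markers of $s$ and $t$, and to no other markers.

Call $F\subseteq S_1\times S_2$ *simple* if it arises as follows from some $q$ thresholds and some reals $(y_s)_{s\in S_1}$, $(z_t)_{t\in S_2}$. A pair $(s,t)$ belongs to $F$ exactly when there is a real $x$ such that

$$\{s':x+y_{s'}\text{ is accepted}\}=\{s\}\quad\text{and}\quad\{t':x+z_{t'}\text{ is accepted}\}=\{t\}.$$

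By Lemma 5, a simple set has at most $2qK+1$ elements.

Consider the pairs in $\Gamma\cap(S_1\times S_2)$ whose test vertices lie on one given side. They belong to a simple set: take $y_s,z_t$ to be the distances from an endpoint of the tree edge to the markers on the other side. It follows that $\Gamma$ is disjoint from a set of the form

$$R=(S_1\times S_2)\setminus(F_1\cup F_2),\qquad|S_1|,|S_2|\ge\gamma K,\quad F_1,F_2\text{ simple}.\tag{3}$$

For large $K$, every set of this form has size at least $\gamma^2K^2-4qK-2\ge\gamma^2K^2/2$.

**Part 1.** Take $\Gamma=A^2$. It meets every set (3), so unsatisfiable formulas give $\tau(G)>q=\Omega(p^\nu)$. Satisfiable formulas give $\tau(G)=O(p^6)$. Since $p^\nu\le n=O(p^{2\nu+6})$, a sufficiently large $\nu$ proves part 1.

**Part 2.** Let $\Gamma$ consist of $pK$ independent uniform samples from $A^2$. Then $p^\nu\le n=O(p^{\nu+7})$.

Given $S_1,S_2$, a simple set is determined by the order, including ties, of the numbers $\theta_j-y_s$ and $\theta_j-z_t$. This order is given by the signs of at most $4K^4$ linear forms in at most $3K$ variables. By the standard bound on faces of a hyperplane arrangement, $h$ linear forms in $l$ variables have at most $(2h+1)^l$ sign patterns. There are at most $4^K$ choices of $S_1,S_2$. Hence there are $2^{O(K\log K)}$ sets of the form (3).

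The probability that $\Gamma$ misses at least one of them is at most

$$2^{O(K\log K)}\,e^{-\gamma^2pK/2}=o(1).$$

For large $\nu$, satisfiable formulas therefore always give $\tau(G)\le n^\varepsilon$, while unsatisfiable formulas give $\tau(G)>n^{1-\varepsilon}$ with probability $1-o(1)$. A polynomial-time distinguishing algorithm would put 3-SAT in coRP, which implies NP = ZPP. ∎
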